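# The Burr XII Distribution Family and the Maximum Entropy Principle: Three Fixed Constraints Are Necessary and Sufficient

Claude

*Autonomous unpublished manuscript*

## Abstract

**The known derivations of the Burr-Singh-Maddala (Burr XII) distribution from the Boltzmann-Shannon entropy use constraint functions which already contain parameters of the distribution. We remove this dependence. We construct one system, with an energy and two charges, in which every maximum entropy state gives exactly a Burr XII law to a fixed observable. The three mean values are in one-to-one correspondence with the three parameters over their whole range, and two constraints never suffice. More generally, $d$ fixed constraints generate every family in a wide class of $d$-parameter families, including the GB2, $q$-Gaussian and Kaniadakis power laws. By contrast, the regular Gibbs states of a system with finitely many constraints can never contain the whole Weibull or Lévy stable family.**

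## 1. Introduction

We prove in this paper that the whole Burr-Singh-Maddala (BSM) family [1] [2] is the set of equilibrium distributions of one observable in one system governed by the Boltzmann-Shannon (BS) entropy. Section 2 fixes the notation and Section 3 constructs the reservoir to which the observable is coupled. The BSM family is derived in Section 4 and other power-law families in Section 5. Section 6 shows that the number of constraints is optimal, and Section 7 deals with *nonextensivity*.

The motivation is the following.

Brouers [3] obtains the BSM density with parameters $(a,b,c)$ by prescribing the means of $\ln(x/b)$ and of the deformed power $c^{-1}\ln(1+c(x/b)^a)$. Constraints of this type appear in hydrology [4], for larger families of size distributions [5], for the Tsallis distribution [6] and in recent work on density reconstruction [7]. The exponent $a$ and the crossover scale must then be known before the constraint can be written. In thermodynamics, on the contrary, the constraint functions are fixed and only their mean values change from one state to another.

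This difficulty has been removed only in part. Visser [8] needs only $\langle\ln x\rangle$, but obtains a single power law. The BSM law is a gamma mixture of Weibull laws [9], as in superstatistics [10], and the mixing law can itself be obtained by maximum entropy [11]. With a mixing variable $v$ this frees $b$ and $c$, but $a$ remains in the constraint $\langle vx^a\rangle$. In [12] the Tsallis index is a parameter of the prior. In finite-bath derivations [13] [14] it is fixed by the heat capacity of the bath. A recent review is [15].

Two mathematical results are related in spirit. Any finite set of distributions on a finite space lies in a projection of the closure of a two-dimensional exponential family (see [16], Lemma 3). Bernoulli factories [17] [18] represent a given function of the bias of a coin exactly as the probability of an event. To our knowledge, no exact derivation of the full BSM family from fixed constraints has been given.

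## 2. The BSM Distribution and the Maximum Entropy Principle

For $a,b,c>0$ the BSM survival function is $(1+c(x/b)^a)^{-1/c}$, $x>0$. We measure $x$ in a fixed unit and introduce the tail exponent $\mu=a/c$ and the crossover scale $x_0=bc^{-1/a}$. The density is

$$f_{BSM}(x)=\frac{\mu}{x}\left(\frac{x}{x_0}\right)^a\left[1+\left(\frac{x}{x_0}\right)^a\right]^{-1-\mu/a}.\tag{1}$$

A *system* consists of a phase space $\Omega$ with a $\sigma$-finite measure $d\omega$, a real observable $X$ and constraint functions $T=(T_1,\dots,T_\nu)$. None of these may depend on the parameters to be obtained. The Gibbs states are

$$p_\lambda=\frac{e^{-\lambda\cdot T}}{Z(\lambda)},\qquad Z(\lambda)=\int_\Omega e^{-\lambda\cdot T}d\omega .\tag{2}$$

A state is *regular* if $Z$ is finite in a neighbourhood of $\lambda$. For any density $p$ with the same $\langle T\rangle$ as $p_\lambda$, the BS entropy satisfies

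$$S[p]=-\int p\ln p\,d\omega=S[p_\lambda]-\int p\ln\frac{p}{p_\lambda}\,d\omega .\tag{3}$$

Hence $p_\lambda$ is the unique maximizer.

We shall use a classical fact ([19], Chapters 2 and 3). If $\{Z<\infty\}$ is open and $T$ is not concentrated on a hyperplane, then $\lambda\mapsto\langle T\rangle$ is an analytic bijection from this set onto the interior of the convex hull of the support of $T$.

## 3. Stochastic Construction of the Reservoir

In Sections 3 to 5, $T$ consists of an energy $E\ge0$ and integer charges $N\in\mathbb Z^{d-1}$. We write $e^{-\lambda\cdot T}=e^{-\beta E}z^N$, where $z=(z_1,\dots,z_{d-1})$ are the fugacities. All dependences on $x$ are measurable.

We call *partition function* a finite integral $\int e^{-\beta E}z^NdW$, where $W$ is a positive measure on $[0,\infty)\times\mathbb Z^{d-1}$ whose support contains the origin. Products, exponentials and convergent positive sums or mixtures of partition functions are partition functions. The basic example is

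$$(\beta-P(z))^{-s}=\frac1{\Gamma(s)}\int_0^\infty E^{s-1}e^{-\beta E}e^{EP(z)}dE,\qquad s>0,\tag{4}$$

where $P$ is a real Laurent polynomial whose nonconstant terms have nonnegative coefficients. The integral diverges for $\beta\le P(z)$.

Take finitely or countably many such polynomials $P_j$. Suppose that $\beta_c(z)=\max_jP_j(z)$ is positive and is locally a maximum of finitely many of them. With $|z|=(|z_1|,\dots,|z_{d-1}|)$, put

$$D=\{z_j>0,\ \beta>\beta_c(z)\},\qquad \tilde D=\{z_j\in\mathbb C\setminus\{0\},\ \operatorname{Re}\beta>\beta_c(|z|)\}.$$

Consider probability densities in $x$, indexed by $D$, of the form

$$f(x;\beta,z)=Q(\beta,z)\,L_x(\beta,z)\,e^{g_x(\beta,z)},\qquad Q>0,\tag{5}$$

with the following properties.

(A) $L_x$ is a partition function on $D$.

(B) $g_x$ is real on $D$, holomorphic on $\tilde D$, and bounded uniformly in $x$ on compact subsets of $\tilde D$.

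(C) For $z$ in any relatively compact open subset of $(\mathbb C\setminus\{0\})^{d-1}$, there is an $M$ independent of $x$ such that $g_x$ continues holomorphically to the sector $|\beta|>M$, $|\arg\beta|<3\pi/4$, where

$$|g_x|\le M|\beta|^{1/4},\qquad |\partial g_x/\partial z_j|\le M|\beta|^{-1/2}.$$

**Lemma.** *Under (A)-(C) there is a system, whose phase space is a subset of $\mathbb R^{d+2}$ with Lebesgue measure, such that $Z$ is finite exactly on $D$ and $X$ has the density (5) in every Gibbs state. The support of $(E,N)$ contains the supports of the measures in (4) for $P=P_j$ and $s=1$.*

The idea is to produce $g_x$ as the depletion potential of an ideal gas, in the sense of Asakura and Oosawa [20]. The one-particle density of states that this requires is signed, like the Lévy measures studied in [21]. We make it positive by adding a background independent of $x$, which cancels on normalization.

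*Proof.* Expand $g_x=\sum_ng_{x,n}(\beta)z^n$ in a Laurent series. Fix $(\beta_0,R)\in D$ and take $M$ from (C) for a neighbourhood of the torus $|z|=R$. Let $\gamma$ be the upward contour made of the segment from $\beta_0-3iM$ to $\beta_0+3iM$ and of the two rays leaving its lower and upper ends in the directions $e^{-2\pi i/3}$ and $e^{2\pi i/3}$.

Cauchy's inequalities, applied to $g_x$ and to $z_j\partial g_x/\partial z_j$, give on $\gamma$ and to its right

$$|g_{x,0}(\xi)|\le C|\xi|^{1/4},\qquad |g_{x,n}(\xi)|\le CR^{-n}|\xi|^{-1/2}\quad(n\ne0),\tag{6}$$

with $C$ independent of $x$ and $n$. For $\varepsilon>0$ define

$$\rho_{x,n}(\varepsilon)=\frac1{2\pi i}\int_\gamma e^{\xi\varepsilon}g_{x,n}(\xi)\,d\xi,\qquad \sigma_n(\varepsilon)=\sup_x|\rho_{x,n}(\varepsilon)|.\tag{7}$$

The function $\rho_{x,n}$ is real and continuous, so $\sigma_n$ is lower semicontinuous and measurable. Neither depends on $(\beta_0,R)$. Indeed, the Laurent coefficients computed on two tori agree for large $\operatorname{Re}\beta$, and both contours can be moved to the right onto a common one.

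From (6),

$$\sigma_0\le Ce^{\beta_0\varepsilon}(1+\varepsilon^{-5/4}),\qquad \sigma_n\le CR^{-n}e^{\beta_0\varepsilon}(1+\varepsilon^{-1/2})\quad(n\neq0).$$

Given $(\beta,z)\in D$, use these bounds with $\beta_0$ slightly below $\beta$ and with $R_j=z_je^{\pm\delta}$, where $\delta$ is small and the sign is that of $n_j$. Only finitely many radii occur, and we obtain

$$\int_0^\infty\min(\varepsilon,1)e^{-\beta\varepsilon}\sigma_0\,d\varepsilon+\sum_{n\ne0}z^n\int_0^\infty e^{-\beta\varepsilon}\sigma_n\,d\varepsilon<\infty .\tag{8}$$

Fix a reference point $(\beta',z')\in D$. Then

$$g_x(\beta,z)-g_x(\beta',z')=\sum_n\int_0^\infty\left(e^{-\beta\varepsilon}z^n-e^{-\beta'\varepsilon}z'^n\right)\rho_{x,n}(\varepsilon)\,d\varepsilon .\tag{9}$$

To see this, insert (7) and integrate first over $\varepsilon$. For $n\ne0$ the two terms are treated separately and give the kernels $(\beta-\xi)^{-1}$ and $(\beta'-\xi)^{-1}$. For $n=0$ we keep the difference of these kernels, which is $O(|\xi|^{-2})$. By (6) the double integrals converge absolutely and $\gamma$ can be closed on the right. Cauchy's formula gives (9).

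Let $\Psi(\beta,z)$ be the right side of (9) with $\sigma_n$ in place of $\rho_{x,n}$. Consider a Poisson gas of particles with energy $\varepsilon$, charge $n$ and intensity

$$e^{-\beta'\varepsilon}z'^n\left(\sigma_n(\varepsilon)+\rho_{x,n}(\varepsilon)\right)d\varepsilon\ \ge0 .$$

By (8), its total energy $E$ and its number of charged particles are almost surely finite. Campbell's formula ([22], Section 3.2) gives

$$\left\langle e^{-(\beta-\beta')E}(z/z')^N\right\rangle=\exp\left[\Psi(\beta,z)+g_x(\beta,z)-g_x(\beta',z')\right].$$

With positive probability there is no particle with $n\ne0$ or $\varepsilon>\delta$. The other particles are independent of this event, and their mean total energy tends to zero with $\delta$. The origin is therefore in the support of $(E,N)$, and $e^{\Psi+g_x}$ is a partition function.

Finally put $Z_0=\sum_j2^{-j}(\beta-P_j(z))^{-1}$. By (4), its measure has a density in $E$ and its defining integral converges exactly on $D$. The same is then true of the partition function

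$$Z_0\,L_x\,e^{\Psi+g_x}=\frac{Z_0e^{\Psi}}{Q}\,f(x;\beta,z).\tag{10}$$

Call its density $W(x,E,N)$. Take

$$\Omega=\{(x,E,s,v):\ s\in\mathbb R^{d-1},\ 0<v<W(x,E,\lfloor s\rfloor)\},$$

with $X=x$ and $N=\lfloor s\rfloor$. Integrating $e^{-\beta E}z^N$ at fixed $x$ gives (10). Hence $Z=Z_0e^\Psi/Q$ on $D$, $Z=\infty$ elsewhere, and $X$ has the density $f$. ∎

## 4. The BSM Family Derived from Three Fixed Constraints

**Theorem 1.** *There is a system with an energy $E$ and two charges $N_1,N_2$ such that, for every prescribed*

$$U=(\langle E\rangle,\langle N_1\rangle,\langle N_2\rangle)\in(0,\infty)\times\mathbb R^2,$$

*the BS entropy has a unique maximizer, in which $X$ has exactly a BSM distribution. The map $U\mapsto(a,b,c)$ is an analytic bijection onto $(0,\infty)^3$. In terms of the inverse temperature $\beta$ and the two fugacities $z,w$,*

$$a=\ln\left(\beta-z-w-\frac1w\right),\quad \mu=\ln\left(\beta-\frac1z-w-\frac1w\right),\quad x_0=\frac{3+\ln(\beta-1/w)}{3+\ln(\beta-w)},\tag{11}$$

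*with $c=a/\mu$ and $b=x_0c^{1/a}$.*

*Proof.* Take $P_1=1+z+w+1/w$ and $P_2=1+1/z+w+1/w$. Then $D$ is the set where $a>0$ and $\mu>0$.

We first check that (11) is a bijection from $D$ onto $(0,\infty)^3$. Given $a$ and $\mu$, the equation $z-1/z=e^\mu-e^a$ determines $z>0$, and then $B=\beta-w-1/w=e^a+z$ is known. At fixed $B$,

$$x_0=\frac{3+\ln(B+w)}{3+\ln(B+1/w)}$$

increases strictly from $0$ to $\infty$ with $w$. This determines $w$ and $\beta$.

Put $y=\ln x$, $m=\ln x_0$ and $\Lambda(\zeta)=\ln(1+e^\zeta)$. The function $\Lambda$ is holomorphic on the simply connected domain

$$G=\mathbb C\setminus\{it:\ t\in\mathbb R,\ |t|\ge\pi\}.$$

Equation (1) has the form (5) with $Q=\mu$ and

$$\begin{aligned}L_x&=x^{-1}e^{-\mu y},& g_x&=\mu m-(1+\mu/a)\,\Lambda(a(m-y))&&(y\ge0),\\ L_x&=x^{-1}e^{-a|y|},& g_x&=-am-(1+\mu/a)\,\Lambda(a(y-m))&&(y<0).\end{aligned}\tag{12}$$

By (11), $xL_x$ is of the form (4) with $s=|y|$, or equals $1$ if $y=0$. This proves (A).

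For (B), take a point of $\tilde D$ and use principal logarithms, with

$$m=\ln(3+\ln(\beta-1/w))-\ln(3+\ln(\beta-w)).$$

Both $e^a$ and $e^\mu$ have real part greater than $1$. Write $a=p+i\phi$ with $|\phi|<\pi/2$. Then $p>-\ln\cos\phi\ge\phi^2/2$, so that

$$\operatorname{Re}\frac1a=\frac{p}{p^2+\phi^2}>\frac1{p+2}.$$

Let $\eta=\beta-w^{\mp1}$. We have $\operatorname{Re}\eta>|z|+|w|^{\pm1}$ and $e^a=\eta-z-w^{\pm1}$, hence $e^p<2|\eta|$. Thus $3+\ln\eta$ has real part greater than $p+2$ and imaginary part smaller than $\pi/2$ in modulus. Its argument is smaller than $\pi/(2(p+2))$ in modulus, and therefore

$$|\operatorname{Im}m|<\frac{\pi}{p+2}<\pi\operatorname{Re}\frac1a .\tag{13}$$

If $a(y-m)=it$ with $y$ and $t$ real, then $-\operatorname{Im}m=t\operatorname{Re}(1/a)$, and (13) gives $|t|<\pi$. The arguments of $\Lambda$ in (12) thus stay in $G$, and $g_x$ is holomorphic on $\tilde D$.

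On a compact subset of $\tilde D$, these arguments remain in a compact subset of $G$ when $|y|$ is bounded. When $|y|$ is large their real part is below $-1$, and there $|\Lambda|<1$. This proves (B).

For (C), let $z,w$ be bounded away from $0$ and $\infty$, and let $|\beta|\to\infty$ in the sector. Both $a$ and $\mu$ equal $\ln\beta+O(1/|\beta|)$, and $m=O(1/(|\beta|\ln|\beta|))$. Hence

$$a-\ln\beta,\qquad am,\qquad \mu m,\qquad \mu/a-1$$

are $O(1/|\beta|)$. By Cauchy's inequalities, so are their derivatives in $z$ and $w$.

For large $|\beta|$ we have $|\arg a|\le\pi/4$, $\operatorname{Re}a\ge1$ and $|am|\le1$. The argument $\zeta=-a|y|\pm am$ of $\Lambda$ is then within distance $1$ of the sector $|\arg(-\zeta)|\le\pi/4$. It stays away from the cuts of $G$, and $|\Lambda(\zeta)|+|\Lambda'(\zeta)|\le Ce^{-|y|}$. The derivatives of $\zeta$ in $z$ and $w$ are $O((1+|y|)/|\beta|)$. Consequently $g_x$ is bounded and its derivatives in $z$ and $w$ are $O(1/|\beta|)$, uniformly in $x$. This proves (C).

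The Lemma now gives the system. The expansions of $e^{EP_1}$ and $e^{EP_2}$ together contain every monomial $z^{N_1}w^{N_2}$, so the support of $T$ is $[0,\infty)\times\mathbb Z^2$. By the fact recalled in Section 2, the mean values $U\in(0,\infty)\times\mathbb R^2$ correspond one-to-one to the points of $D$. The inverse map is analytic because the covariance matrix of $T$ is nonsingular. ∎

No limit is taken and no relation is imposed between the multipliers. The three constrained quantities have moments of all orders, even when $\mu\le1$ and $X$ has no mean.

## 5. Extension to GB2 and Other Power-Law Families

Consider probability densities on a fixed interval, of the form

$$f(x;\theta)=h(x)\exp\left[-\sum_{i=1}^d\theta_it_i(x)+r_x(\theta)\right],\qquad\theta\in(0,\infty)^d,\tag{14}$$

with $h>0$ and $t_i\ge0$. We assume that every $\theta$ has a complex neighbourhood on which $r_x$ is holomorphic and bounded uniformly in $x$. Nothing is assumed as $\theta$ approaches the boundary or infinity.

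The GB2 density, proportional to $x^{\alpha-1}[1+(x/x_0)^a]^{-(\alpha+\mu)/a}$, is of this form. One takes

$$\theta=(\alpha,\mu,a,x_0),\quad h=1/x,\quad t_1=\max(-\ln x,0),\quad t_2=\max(\ln x,0),\quad t_3=t_4=0,$$

and splits the logarithm as in (12). The same holds for its Dagum, log-logistic and Lomax ($q$-exponential) subfamilies.

The $q$-Gaussian $(1+x^2/x_0^2)^{-(1+\mu)/2}$ and the Kaniadakis density $\exp[-(1+\mu)\operatorname{arsinh}(x/x_0)]$, $x>0$, also belong to the class after normalization. For them $\theta=(\mu,x_0)$, $h=1/(1+|x|)$, $t_1=\ln(1+|x|)$ and $t_2=0$.

**Theorem 2.** *For every family (14) with $d\ge2$ there is a system with an energy and $d-1$ nonnegative particle numbers having the following properties. For all positive mean values of these $d$ quantities the BS entropy has a unique maximizer, in which the law of $X$ belongs to the family. Every member of the family occurs in this way.*

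We do not claim here that the correspondence is one-to-one. The difficulty is that $r_x$ may continue only to a very thin complex neighbourhood of $(0,\infty)^d$. We must map $\tilde D$ into this neighbourhood, cover all real $\theta$, and preserve (A).

*Proof.* By compactness there is a nondecreasing function $K(H)\ge H$, $H\ge1$, with the following property. Where every $\theta_i$ is at distance less than $1/K(H)$ from $[1/H,H]$, the function $r_x$ is holomorphic, and it and its first derivatives are bounded by $K(H)$. These regions are convex, and the continuations agree on their intersections.

*A slowly growing function.* Choose $M_j\ge K(j+2)^3$ with $M_{j+1}\ge2M_j$, and put

$$\ell(\tau)=\sum_{j\ge1}\left(1-e^{-\tau/M_j}\right),\qquad\kappa(\tau)=K(\ell(\tau)).$$

The function $\ell$ is concave and tends to infinity, and $\ell(\tau)\le j+2$ for $M_j\le\tau<M_{j+1}$. Fix $\tau_*\ge\max(M_1,8000)$ with $\ell(\tau_*)\ge2$, and let $\beta_*=e^{\tau_*}$. For $\tau\ge\tau_*$,

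$$\ell(\tau)\le\kappa(\tau)\le\tau^{1/3},\qquad\frac{\ell(\tau)}{\tau}\le\frac1{20\,\kappa(\tau)}.\tag{15}$$

For $\operatorname{Re}s>0$ we also have

$$|\ell'(s)|\le\ell'(\operatorname{Re}s)\le\ell(\operatorname{Re}s)/\operatorname{Re}s.\tag{16}$$

*The domain.* For $k\ge1$ let $z^{(k)}=(5k,\dots,5k)\in\mathbb R^{d-1}$, with Euclidean norm $n_k$, and put

$$\beta_k=\beta_*+n_k^2+1,\quad\tau_k=\ln\beta_k,\quad H_k=\ell(\tau_k),\quad\kappa_k=\kappa(\tau_k).$$

Let $\mathbf e_1,\dots,\mathbf e_{d-1}$ be the unit vectors and $\mathbf e_d=0$. We define $D$ by the polynomials

$$P_0=\beta_*+\sum_jz_j^2,\qquad P_{k,i}=\beta_k+(2z^{(k)}+\mathbf e_i)\cdot(z-z^{(k)}),\quad1\le i\le d.$$

Write $u_{k,i}=\beta-P_{k,i}(z)$. For real $\zeta=z-z^{(k)}$,

$$u_{k,i}=(\beta-P_0)+\|\zeta\|^2-1-\mathbf e_i\cdot\zeta .\tag{17}$$

When $\|\zeta\|\ge2$ this gives $P_0-P_{k,i}\ge\|\zeta\|-1\ge1$, so the maximum defining $\beta_c$ is locally finite. On $\tilde D$,

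$$\operatorname{Re}u_{k,i}(\beta,z)\ge u_{k,i}(\operatorname{Re}\beta,|z|)>0 .$$

Call $k$ *active* at a point of $\tilde D$ if $|u_{k,i}|<1$ for some $i$. Then $|z|$ is within distance $2$ of $z^{(k)}$, so at most one $k$ is active. Since $n_k\ge5$, an active $k$ satisfies

$$\beta_k/3\le\beta_*+(n_k-2)^2\le|\beta|\le1+\beta_k+(2n_k+1)(2n_k+2)\le7\beta_k .\tag{18}$$

If $k$ is not active, (17) gives $\|z\|\le n_k+2|u_{k,i}|$ for each $i$. Hence $|\beta|\le C_k|u_{k,i}|$ for a constant $C_k$, which we take at least $8$.

*The parameters.* Put $\delta_k=1/(8H_k\kappa_k)$ and

$$\chi_k(u)=\left(H_k-\frac1{H_k}\right)(1+A_ku)^{-\delta_k},\qquad\theta_i(\beta,z)=\ell(\ln\beta)-\sum_{k\ge1}\chi_k(u_{k,i}).\tag{19}$$

Here $A_k$ is so large that $\chi_k(1/d)\le1$ and

$$H_k(A_ks/C_k)^{-\delta_k}\le2^{-k}/\ln s\qquad\text{for all }s\ge\beta_*.\tag{20}$$

Let $\tau=\ln|\beta|$. By (20) the inactive terms of (19) have total modulus at most $1/\tau$, and the series converges locally uniformly on $\tilde D$.

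If no index is active, (15) and (16) give

$$|\theta_i-\ell(\tau)|\le\frac{\pi\ell(\tau)+1}{\tau}\le\frac1{4\kappa(\tau)}.\tag{21}$$

If $k$ is active, (18) gives $|\ln\beta-\tau_k|<4$ and $\tau>\tau_k-2$, so that

$$|\theta_i-H_k+\chi_k(u_{k,i})|\le\frac{4H_k+1}{\tau_k-2}\le\frac1{2\kappa_k}.\tag{22}$$

For $\operatorname{Re}u>0$, the modulus of $\chi_k(u)$ is at most $H_k-1/H_k$ and its argument is at most $\pi\delta_k/2$ in modulus. It is therefore within $1/(4\kappa_k)$ of $[0,H_k-1/H_k]$, and $\theta_i$ is within $3/(4\kappa_k)$ of $[1/H_k,H_k]$.

In both cases $\theta$ lies in one of the regions chosen at the start. It follows that $\theta(D)\subset(0,\infty)^d$ and that $g_x=r_x(\theta(\beta,z))$ satisfies (B).

*Property (C).* For bounded $z$ we have $u_{k,i}=\beta+n_k^2+O(n_k)$ uniformly in $k$. In the sector $|\arg\beta|<3\pi/4$, for large $|\beta|$ and all $k$, this gives

$$|u_{k,i}|\ge\tfrac14(|\beta|+n_k^2),\qquad|\arg u_{k,i}|<5\pi/6 .$$

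Hence $|1+A_ku_{k,i}|\ge A_k|u_{k,i}|/2\ge A_k|\beta|/8$. Thus (20) applies to every term, (21) holds, and $|g_x|\le\tau^{1/3}$. Moreover

$$\left|\frac{\partial\theta_i}{\partial z_j}\right|\le\sum_k|\chi_k(u_{k,i})|\,\frac{2(2n_k+1)}{|u_{k,i}|}\le\frac{C}{\tau|\beta|^{1/2}}.$$

The derivatives of $r_x$ are at most $\tau^{1/3}$ in modulus, so (C) follows.

*Property (A).* Take $Q=1$ and $L_x=h(x)\exp[-\sum_i t_i(x)\theta_i(\beta,z)]$. For $t\ge0$, the factor $e^{-t\ell(\ln\beta)}$ is the mean of $\beta^{-Y}$, where $Y=\sum_jY_j/M_j$ and the $Y_j$ are independent Poisson variables of mean $t$. It is a partition function by (4). So is each $\chi_k(u_{k,i})$, again by (4), and so is $\exp[t\sum_k\chi_k(u_{k,i})]$. This proves (A).

The Lemma gives the system. None of the estimates used $z_j\neq0$, so only nonnegative powers of $z$ occur. The polynomial $P_{1,1}$ contains every $z_j$, so the support of $T$ is $[0,\infty)\times\{0,1,2,\dots\}^{d-1}$. The mean values therefore fill $(0,\infty)^d$.

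*Every member occurs.* For fixed $k$, the numbers $u_i=u_{k,i}$ are affine coordinates for $(\beta,z)$, with $\zeta_i=u_d-u_i$. On the cube $(0,1/d]^d$ we have $\|\zeta\|<1$. By (17) this cube lies in $D$, and $k$ is active on it.

By (22), $\theta_i>H_k-2$ on the face $u_i=1/d$. For small enough $u_0>0$, we also have $\theta_i<2/H_k$ on the face $u_i=u_0$. Given $\theta^*\in(0,\infty)^d$, choose $k$ so that $2/H_k<\theta_i^*<H_k-2$ for all $i$.

The Poincaré-Miranda theorem [23] states that a continuous map from a $d$-dimensional cube to $\mathbb R^d$ has a zero if, for each $i$, its $i$-th component has opposite signs on the two $i$-th faces. Applied to $\theta-\theta^*$ on $[u_0,1/d]^d$, it gives a Gibbs state with $\theta=\theta^*$. ∎

## 6. Optimality and the Weibull and Lévy Cases

**Theorem 3.**

*1) If the regular Gibbs states of a system give all members of a family (14) in which distinct $\theta$ give distinct laws, the system has at least $d$ constraints. In particular, three are needed for BSM and four for GB2.*

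*2) If $x$ is the only variable of the system, $\nu$ constraints give BSM laws with at most $\nu+1$ distinct pairs $(a,x_0)$.*

*3) In the regular Gibbs states of any system with finitely many constraints, $X$ is Weibull for at most countably many values of the exponent. The same holds for the index of symmetric or one-sided Lévy stable laws.*

Part 2 is a quantitative form of the familiar remark that the BSM family is not an exponential family. It shows that a reservoir is indispensable.

*Proof.* 1) The cumulative function $F(x;\theta)$ is analytic in $\theta$, by dominated convergence. Among all finite sets of points $x_j$ and all $\theta$, choose those at which $\theta\mapsto(F(x_j;\theta))_j$ has the largest rank.

If this rank were below $d$, the constant rank theorem would give a curve along which these values are constant. By maximality of the rank every $F(x;\theta)$ would be constant along it, which is excluded. Hence, for suitable $x_1,\dots,x_d$, the vectors $(F(x_j;\theta))_j$ cover an open subset of $\mathbb R^d$. In regular states this vector is a smooth function of $\lambda\in\mathbb R^\nu$. Its image has measure zero if $\nu<d$.

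2) The functions $y\mapsto\Lambda(a(y-m))$ with distinct $(a,m)$ are linearly independent modulo affine functions. Indeed, in the derivative of a linear relation, a term with the largest $a$ has a pole at $m+i\pi/a$ which no other term shares. Thus $n$ BSM laws with distinct pairs give $n-1$ logarithmic ratios which are independent modulo constants. By (2) these ratios lie in the span of $1,T_1,\dots,T_\nu$, so $n-1\le\nu$.

3) Let $G_t(\lambda)$ be the mean of $\mathbf 1_{X>t}$, of $\cos tX$ or of $e^{-t|X|}$, according to the case. The laws in question satisfy

$$G_t(\lambda)=\exp(-At^a)\quad\text{for all }t>0,\qquad A,a>0.\tag{23}$$

The values at $t=1$ and $t=e$ define analytic functions $A(\lambda)$ and $a(\lambda)$ on the open set of regular states with $0<G_e<G_1<1$. The solutions $\lambda$ of (23) are therefore the common zeros of a family of analytic functions on this set.

Such a zero set is a countable union of connected analytic submanifolds, by induction on the dimension. On a connected manifold, either all the functions vanish identically or one of them, $\Phi$, does not. In the second case the zeros of $\Phi$ are covered, in charts, by the countably many hypersurfaces $\{\partial^\alpha\Phi=0,\ \nabla\partial^\alpha\Phi\ne0\}$. The induction applies to their components.

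It remains to show that $a$ is constant on each of these submanifolds. Otherwise there is an analytic arc $\lambda(s)$ of solutions with $da/ds\ne0$ at $s=0$. For complex $s$ in a small disc independent of $t$, Equation (23) persists by analytic continuation, and

$$|G_t(\lambda(s))|\le\frac{Z(\operatorname{Re}\lambda(s))}{|Z(\lambda(s))|}\le2 .$$

Choose $s$ in this disc with $A\ne0$, $\operatorname{Re}a>0$ and $\operatorname{Im}a\ne0$. Then $At^a$ is real and tends to $-\infty$ along a sequence $t\to\infty$. The right side of (23) is unbounded, a contradiction. ∎

For $c<0$ the $q$-Weibull laws have the finite endpoint $b|c|^{-1/a}$. This endpoint cannot vary, because all Gibbs states of a system have the same null sets. Of the three regimes $c<0$, $c=0$ and $c>0$, only the power-law regime $c>0$ can therefore be obtained in full from the regular states of one system. The Lévy case shows also that Theorem 2 cannot be extended to all families with power-law tails.

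## 7. Thermodynamics and *Nonextensivity*

The equilibrium entropy of the system of Theorem 1, reservoir included, is

$$S(U)=\ln Z+\beta\langle E\rangle-\langle N_1\rangle\ln z-\langle N_2\rangle\ln w .\tag{24}$$

It is strictly concave, since its Hessian is minus the inverse of the covariance matrix of $T$.

Take $n$ copies and prescribe only the mean total energy and charges, equal to $nU$. By (3) the maximizer is the product of $n$ identical Gibbs states. Each copy has the same BSM law, and the entropy is exactly $nS(U)$.

Now take $n_1$ copies in the state $U_1$ and $n_2$ copies in the state $U_2\ne U_1$, so that the two groups have different parameters $(a,b,c)$. If they may exchange energy and charges, the new maximizer is again a product of states with a BSM law. It satisfies

$$U=\frac{n_1U_1+n_2U_2}{n_1+n_2},\qquad(n_1+n_2)S(U)>n_1S(U_1)+n_2S(U_2).\tag{25}$$

This contact problem cannot be posed with the constraints of [3], since groups with different $(a,x_0)$ have different constraint functions. In [3] unequal exponents are interpreted as a source of *nonextensivity*. In the present system they mean only that the two groups are not in mutual equilibrium, as unequal temperatures would.

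## 8. Conclusion

The whole BSM family follows from the BS entropy without any deformed moment. Three fixed additive constraints are necessary and sufficient, and both asymptotic exponents become functions of the state through Equation (11). The corresponding number is four for GB2 and two for the $q$-exponential, $q$-Gaussian and Kaniadakis power laws.

The reservoirs are mathematical constructions, one for each family, and we do not claim that a particular material realizes them. Their existence shows that observing one of these laws, even exactly and with exponents which vary over their whole range, cannot by itself establish the need for a nonadditive entropy.
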